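\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Cusps and Infinite Ends of Veech Groups]
{Cusps and Infinite Ends of Veech Groups:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubert and Schmidt showed that in each genus $g\ge 4$ some complex
Teichm\"uller geodesic has infinitely many cusps and infinitely many infinite
ends. We give a short proof. A finitely generated group of rational numbers is
cyclic, and this forces the affine orbit of a connection point to split a
cylinder in only finitely many rational ratios. Both the cusps and the infinite
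ends come from this observation.
\end{abstract}

\maketitle

\section{Introduction}

A billiard table with rational angles unfolds to a translation surface: a
compact Riemann surface $X$ with a non-zero holomorphic 1-form $\omega$. The
affine symmetries of this surface give a Fuchsian group, the Veech group
$\PSL(X,\omega)$. Veech \cite{V} showed that the linear flows are particularly
simple when this group is a lattice, and $(X,\omega)$ is then called a
\emph{Veech surface}. That the group can instead be infinitely generated was
discovered by Hubert and Schmidt \cite{HS04} and by McMullen \cite{Mc}.

The $\SL(2,\mathbb R)$-orbit of $(X,\omega)$ projects to a \emph{complex
Teichm\"uller geodesic} in the moduli space $\mathcal M_g$. This geodesic is the
image of $\PSL(X,\omega)\backslash\HH$ under a generically injective map, and
its cusps and infinite ends are understood to be those of the quotient. Our
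purpose is to give a short proof of the main theorem of \cite{HS}.

\begin{thm}[Hubert--Schmidt]\label{thmMain}
In every genus $g\ge4$, some complex Teichm\"uller geodesic of $\mathcal M_g$
has both infinitely many cusps and infinitely many infinite ends.
\end{thm}

Roughly, a horodisk is rolled up by the Veech group when it is based at a cusp,
and embeds in the quotient when it is based at an infinite end. Precise
definitions are in \S\ref{secBack}. As in \cite{HS}, the examples are ramified
coverings, and we treat all of these at once.

\begin{thm}\label{thmCover}
Let $f:(X,\omega)\to(Y,\alpha)$, with $\omega=f^*\alpha$, be a finite covering
of a Veech surface. Suppose that $f$ is ramified above a non-periodic connection
point $p$, and elsewhere at most above singularities. Put
$\Gamma=\PSL(X,\omega)$.
\begin{enumerate}
\item[(a)] The quotient $\Gamma\backslash\HH$ has infinitely many cusps and
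infinitely many infinite ends.
\item[(b)] There is a dense set $\Xi\subset\partial\HH$ whose points determine
pairwise distinct infinite ends. In particular, $\Xi$ has no isolated points, and
every direction is a limit of directions of inequivalent infinite ends.
\item[(c)] Every Dirichlet domain of $\Gamma$ has a $\Gamma$-translate of each
point of $\Xi$ on its boundary.
\end{enumerate}
\end{thm}

\subsection{Outline}
In \S\ref{secBack} we fix terminology and construct, for each $g\ge4$, a
covering of genus $g$ to which Theorem~\ref{thmCover} applies.
Theorem~\ref{thmMain} thus follows from part (a). The key step is
Lemma~\ref{lemRational} in \S\ref{secTools}. It shows that the orbit of $p$ has
infinitely many irrational splitting ratios, and two Dehn twists then bring the
orbit arbitrarily close to a singularity. The second fact gives the cusps
(\S\ref{secCusps}) and the first gives the infinite ends (\S\ref{secEnds}).
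Parts (b) and (c) are proven in \S\ref{secLoc}.

\subsection{Comments on Earlier Work}
The proof in \cite{HS} obtains cusps from the theorem of \cite{GHS} that
non-periodic points have dense orbits. For infinite ends, it starts from one
irrationally split cylinder, produces others by a Diophantine study of a
rotation, and applies a criterion from earlier work. It passes from $Y$ to $X$ by
the commensurability theorem for Veech groups of balanced coverings \cite{GJ,Vo}.
None of these results is used here. Lemma~\ref{lemRational} replaces both the
density theorem and the Diophantine step. We distinguish directions on $X$
itself, so the covering need not be balanced. Apart from textbook facts, we quote
only two basic results of Veech and, for the example, Leutbecher's description of
the cusps of one Hecke group.

Several ideas are borrowed. The examples come from \cite{HS04}. Distinguishing
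cusps by ratios of lengths, and infinite ends by splitting ratios, comes from
\cite{HS}. Twisting alternately in two directions is the method of \cite{GHS}.
Lemma~\ref{lemDense} is a case of a result of Vorobets \cite{Vo}, and
Lemma~\ref{lemHoro} is a flat counterpart of Shimizu's lemma. It is known that
connection points have coordinates in the trace field (see \cite{B}), and Lehnert
\cite{Le} observed that on L-shaped surfaces their denominator is constant along
orbits. The first half of the proof of Lemma~\ref{lemRational} is a version of
these facts that needs no number field. Our contribution is to use it to bound
the rational splitting ratios.

\subsection{Comments on the Statements}
Numbering in \cite{HS} refers to its arXiv version. We define infinite ends by
embedded horodisks, as in \cite[Definition 2]{HS}, and count them up to
$\Gamma$-equivalence, as in \cite[\S6]{HS}. The horodisks we obtain are pairwise
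disjoint in the quotient. Whether they can be separated by compact sets, and so
give distinct ends in the purely topological sense, is decided neither by the
argument there nor by ours.

The absence of isolated points is phrased in \cite[Theorem 2]{HS} in terms of a
Dirichlet domain. What is proven there (Lemma 8) is that the direction of an
infinite end is a limit of inequivalent such directions, and part (b) strengthens
this. Neither proof places the approximating directions on the boundary of one
and the same Dirichlet domain, and we do not claim this.

\section{Background: Cylinders, Ends and Coverings}\label{secBack}

\subsection{Translation Surfaces and Cylinders}
All surfaces are connected and of genus at least two, and we usually omit the
1-form from the notation. Its zeros are the \emph{singularities}. Its integral
along a path, viewed in $\mathbb R^2$, is the \emph{holonomy} of the path. A
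\emph{separatrix} is a straight trajectory leaving a singularity, and it is a
\emph{saddle connection} if it ends at one. There are finitely many saddle
connections in a given direction, and finitely many of bounded length. Affine
diffeomorphisms are taken to preserve orientation. Their derivatives form the
group $\SL(X)$, whose image in $\PSL(2,\mathbb R)$ is the Veech group.

A \emph{cylinder} is an open flat annulus filled by parallel closed geodesics,
with a singularity on each of its two sides. Its \emph{width} $w$ is the distance
across it, and its \emph{modulus} is $w/c$, where $c$ is the circumference. A
point of the cylinder at distance $rw$ from the nearer side has \emph{splitting
ratio} $r$. A direction is \emph{periodic} if the surface is the union of the
cylinders and saddle connections in that direction. The closed geodesics and
saddle connections in that direction are then called its \emph{leaves}.

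An affine diffeomorphism multiplies all lengths in a given direction by one
factor, and all widths in that direction by the inverse factor. It therefore
preserves splitting ratios. For a periodic direction $\theta$ of $X$, let
$R(\theta)$ consist of the quotients of the lengths of two saddle connections,
and the quotients of the widths of two cylinders, in direction $\theta$. For the
same reason,
\begin{equation}\label{eqInv}
R(\theta)\ \text{is a finite set depending only on the $\SL(X)$-orbit of $\theta$.}
\end{equation}

\subsection{Parabolic Directions and Special Points}
A direction is \emph{parabolic} if a parabolic element of the Veech group fixes
it. We use two results of Veech \cite{V}; see also \cite{Vo}.
\begin{enumerate}
\item[(V1)] A direction is parabolic if and only if it is periodic and the moduli
of its cylinders are commensurable. It then has a \emph{multitwist}: an affine
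diffeomorphism with unipotent derivative which fixes the saddle connections in
this direction pointwise, and acts on each cylinder as a non-zero power of the
affine Dehn twist.
\item[(V2)] On a Veech surface, the direction of every saddle connection is
parabolic.
\end{enumerate}
A multitwist rotates a closed leaf of splitting ratio $r$ by $kr$ turns, for some
non-zero integer $k$. If $r$ is irrational, every orbit in that leaf is dense in
the leaf.

A point is \emph{periodic} if its orbit under the affine diffeomorphisms is
finite. A non-singular point is a \emph{connection point} if every separatrix
through it extends to a saddle connection. Affine diffeomorphisms clearly
preserve this property.

\subsection{Cusps and Infinite Ends}
We identify the direction of $(x,y)$ with $x/y\in\partial\HH$, so that the linear
action on directions is the M\"obius action on $\partial\HH$.

\begin{defin}
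Let $\Gamma$ be the Veech group of $X$. A direction \emph{determines a cusp} of
$\Gamma\backslash\HH$ if it is parabolic. It \emph{determines an infinite end} if
some horodisk based at it injects into $\Gamma\backslash\HH$. Two directions
determine the same cusp or infinite end when they are $\Gamma$-equivalent.
\end{defin}

\subsection{Ramified Coverings in Each Genus}\label{subEx}
Let $\tau=(1+\sqrt5)/2$. Form a cross from the $\tau\times1$ and $1\times\tau$
rectangles centered at the origin, and glue opposite sides by horizontal and
vertical translations. The resulting surface $Y$ has genus two, and its four
inner corners form its only singularity. Its two horizontal cylinders both have
modulus $1/\tau$, and the quarter turn is a symmetry. Hence $\SL(Y)$ contains
\[
\begin{pmatrix}1&\tau\\0&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
These generate a Hecke triangle group, which is a lattice, so $Y$ is a Veech
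surface. By Leutbecher \cite{L} (see also \cite[Theorem A.1]{Mc}), the parabolic
fixed points of this Hecke group are the points of
$\mathbb Q(\sqrt5)\cup\{\infty\}$.

Take $p=(0,1/\sqrt5)$. Any segment from the singularity to $p$ has holonomy in
$\mathbb Q(\sqrt5)^2$. Its direction is thus parabolic, hence periodic, and so
$p$ is a connection point. It is non-periodic, since its horizontal splitting
ratio $1/2-1/\sqrt5$ is irrational.

Given $g\ge4$, let $Y'\to Y$ be a connected unramified covering of degree $g-3$,
so that $Y'$ has genus $g-2$. Slit $Y$ along the segment from the corner
$(1/2,1/2)$ to $p$, slit $Y'$ along one lift of this segment, and glue the two
slits crosswise. The result is a surface $X$ of genus $g$ which covers $Y$, with
ramification exactly above $p$ and the singularity.

\section{Some Elementary Tools}\label{secTools}

From now on we use the notation of Theorem~\ref{thmCover}. Let $\Sigma$ be the
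set of singularities of $Y$, and let $\OO$ be the orbit of $p$ under the affine
diffeomorphisms of $Y$. It is an infinite set of connection points.

\begin{lem}\label{lemDense}
The saddle connections through $p$ have a dense set of directions.
\end{lem}

\begin{proof}
The parabolic directions of $Y$ are dense, since its Veech group is a lattice
with cusps. If $\theta$ is one of them, then $p$ lies in the closure of a
cylinder in direction $\theta$. Join $p$ to a singularity on the farther side by
straight segments which wind more and more often around this cylinder. Their
directions tend to $\theta$, and each extends to a saddle connection.
\end{proof}

\begin{lem}\label{lemRational}
In any cylinder of $Y$, the points of $\OO$ have only finitely many rational
splitting ratios.
\end{lem}

\begin{proof}
The holonomies of the classes in $H_1(Y,\Sigma;\mathbb Z)$ form a finitely
generated group $\Lambda\subset\mathbb R^2$, which is invariant under $\SL(Y)$.
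Two paths from $\Sigma$ to the same point have holonomies which differ by an
element of $\Lambda$. Let $v$ be the holonomy of a path from $\Sigma$ to $p$.

Choose two non-parallel saddle connections through $p$. By (V2) and (V1), their
directions have multitwists, and these fix $p$. In a basis along the two
directions, their derivatives are
\[
A=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad st\ne0 .
\]
Thus $M=A-B$ is invertible and $M\Lambda\subset\Lambda$. Since $M\Lambda$ has the
same rank as $\Lambda$, we have $N\Lambda\subset M\Lambda$ for some integer
$N\ge1$. Both $Av$ and $Bv$ are holonomies of paths from $\Sigma$ to $p$, so
$Mv\in\Lambda$. Therefore $M(Nv)\in M\Lambda$, that is, $v\in\frac1N\Lambda$.
The group $\frac1N\Lambda$ is invariant under $\SL(Y)$, so it contains the
holonomy of every path from $\Sigma$ to a point of $\OO$.

Now fix a cylinder. Let $\lambda$ be a linear form which vanishes on its
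direction and equals $1$ on a vector crossing it. Each side contains a
singularity, so the splitting ratios of the points of $\OO$ lie in the finitely
generated group $\lambda(\frac1N\Lambda)$. The subgroup
$\mathbb Q\cap\lambda(\frac1N\Lambda)$ is finitely generated as well, hence
cyclic. It therefore meets $(0,1)$ in a finite set.
\end{proof}

\begin{lem}\label{lemOrbit}
\textup{(i)} In some cylinder of a parabolic direction of $Y$, the points of
$\OO$ have infinitely many irrational splitting ratios.

\textup{(ii)} The closure $\overline\OO$ contains a singularity.
\end{lem}

\begin{proof}
Take two distinct parabolic directions, and call them horizontal and vertical. A
horizontal leaf meets a vertical leaf in a finite set. As $\OO$ is infinite, it
meets infinitely many leaves in one of the two directions, say the horizontal.
Infinitely many of these leaves lie in a single cylinder, and
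Lemma~\ref{lemRational} gives (i).

The set $\overline\OO$ is invariant under both multitwists, so it contains every
horizontal or vertical leaf of irrational ratio that it meets. By (i), it
contains a closed horizontal leaf. This leaf crosses some vertical cylinder
$\mathcal D$ from side to side. Hence $\overline\OO$ contains all leaves of
$\mathcal D$ of irrational ratio, and with them the closure of $\mathcal D$. This
gives (ii).
\end{proof}

The last tool holds on any translation surface $X$, with Veech group $\Gamma$.
For $z\in\HH$, put
\[
|(x,y)|_z=\frac{|x-zy|}{\sqrt{\im z}} .
\]
This Euclidean norm has the standard area element, and $|Au|_{Az}=|u|_z$ for all
$A\in\SL(2,\mathbb R)$. Since $|(1,0)|_z^{-2}=\im z$, it follows that for
$u\neq0$ and $\epsilon>0$ the set $\{z:|u|_z<\epsilon\}$ is a horodisk based at
the direction of $u$.

\begin{lem}\label{lemHoro}
A periodic direction of $X$ which is not parabolic determines an infinite end.
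Inequivalent such directions have horodisks with disjoint images in
$\Gamma\backslash\HH$.
\end{lem}

\begin{proof}
For a periodic direction $\theta$, let $\ell_\theta(z)$ be the least length of a
saddle connection and $w_\theta(z)$ the least width of a cylinder in direction
$\theta$, both measured by $|\cdot|_z$. Areas do not depend on $z$, so neither
does the product $\ell_\theta(z)\,w_\theta(z)$. Thus
\[
H_\theta=\{z:\ell_\theta(z)<w_\theta(z)\}
\]
is a horodisk based at $\theta$, and $\gamma H_\theta=H_{\gamma\theta}$ for
$\gamma\in\Gamma$. If $\eta\neq\theta$ is also periodic, every saddle connection
in either direction crosses a cylinder of the other. At a common point of
$H_\theta$ and $H_\eta$ we would have
$\ell_\theta<w_\theta\le\ell_\eta<w_\eta\le\ell_\theta$. Hence these horodisks
are disjoint.

An element of $\SL(X)$ which fixes $\theta$ permutes the finitely many saddle
connection vectors in this direction. It has eigenvalue $\pm1$, and so is $\pm I$
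or parabolic. If $\theta$ is not parabolic, its stabilizer in $\Gamma$ is thus
trivial, and $H_\theta$ is disjoint from all its other translates.
\end{proof}

\section{Infinitely Many Cusps}\label{secCusps}

Fix a ramification point $\tilde p\in X$ above $p$. It is a singularity of $X$,
and so is every point above $\Sigma$.

\begin{prop}\label{propCusps}
The direction of any saddle connection of $Y$ through $p$ is parabolic for $X$.
These directions determine infinitely many cusps of $\Gamma\backslash\HH$.
\end{prop}

\begin{proof}
Let $\sigma$ be a saddle connection through $p$. Its direction $\theta$ is
parabolic for $Y$, and no branch point lies in a cylinder of this direction. Each
component above such a cylinder is thus a cylinder of $X$, with the same width
and an integer multiple of the circumference. By (V1), $\theta$ is parabolic for
$X$. The two pieces into which $p$ cuts $\sigma$ lift, starting from $\tilde p$,
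to saddle connections of $X$. The quotient of their lengths therefore lies in
$R(\theta)$.

Let $l$ be the least length of a saddle connection of $Y$. By
Lemma~\ref{lemOrbit}(ii), there are points $q\in\OO$ at arbitrarily small
distance $\epsilon>0$ from $\Sigma$. A shortest segment from $\Sigma$ to $q$
extends to a saddle connection, which $q$ cuts into pieces of lengths $\epsilon$
and at least $l-\epsilon$. An affine diffeomorphism sending $q$ to $p$ takes it
to a saddle connection through $p$, cut in the same proportion. So the sets
$R(\theta)$ of these directions contain arbitrarily small positive numbers. By
\eqref{eqInv}, infinitely many of the directions are inequivalent.
\end{proof}

\section{Infinitely Many Infinite Ends}\label{secEnds}

\begin{prop}\label{propEnds}
There are infinitely many pairwise inequivalent periodic directions of $X$ which
determine infinite ends of $\Gamma\backslash\HH$.
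\end{prop}

\begin{proof}
Let $r$ be one of the irrational ratios of Lemma~\ref{lemOrbit}(i). Moving the
corresponding point of $\OO$ back to $p$, we find a cylinder $\mathcal C$, in a
parabolic direction $\theta_r$ of $Y$, in which $p$ has splitting ratio $r$. Let
$w$ and $c$ be its width and circumference. The leaf through $p$ cuts
$\mathcal C$ into two annuli, of widths $rw$ and $(1-r)w$. The map $f$ is
unramified above these annuli and above the other cylinders in direction
$\theta_r$. Hence $\theta_r$ is periodic for $X$.

Above each of the two annuli, choose a component with $\tilde p$ on one side. Its
other side covers a side of $\mathcal C$, and so also contains a singularity.
These two components are therefore cylinders of $X$. Their widths are $rw$ and
$(1-r)w$, and their circumferences are integer multiples of $c$. Since $r/(1-r)$
is irrational, their moduli are incommensurable. By (V1) and Lemma~\ref{lemHoro},
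$\theta_r$ determines an infinite end.

Finally, $R(\theta_r)$ contains $r/(1-r)$, and there are infinitely many choices
of $r$. By \eqref{eqInv}, infinitely many of the $\theta_r$ are inequivalent.
\end{proof}

Propositions~\ref{propCusps} and~\ref{propEnds} prove
Theorem~\ref{thmCover}(a). Applied to the coverings of \S\ref{subEx}, they prove
Theorem~\ref{thmMain}.

\section{Locating the Ends on the Circle}\label{secLoc}

\begin{proof}[Proof of Theorem~\ref{thmCover}\textup{(b)}]
By Lemma~\ref{lemDense} and Proposition~\ref{propCusps}, the parabolic directions
of $X$ are dense. The powers of a parabolic element attract every point of
$\partial\HH$ to its fixed point, so every $\Gamma$-orbit in $\partial\HH$ is
dense. Let $\theta_1,\theta_2,\dots$ be inequivalent directions as in
Proposition~\ref{propEnds}, and let $I_1,I_2,\dots$ be a basis of open arcs of
$\partial\HH$. Form $\Xi$ by choosing one point of $\Gamma\theta_n\cap I_n$ for
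each $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCover}\textup{(c)}]
Let $z_0$ be the center of the Dirichlet domain, and let $\theta\in\Xi$. Among
the saddle connection vectors with direction in $\Gamma\theta$, choose one, $u$,
which is shortest for $|\cdot|_{z_0}$. After rotating the surface, we may assume
that $u$ is horizontal. For $A\in\SL(X)$ we have
$|u|_{Az_0}=|A^{-1}u|_{z_0}\ge|u|_{z_0}$, that is, $\im Az_0\le\im z_0$. For $z$
vertically above $z_0$, the hyperbolic distances therefore satisfy
\[
d(z,Az_0)\ \ge\ \log\frac{\im z}{\im Az_0}\ \ge\ \log\frac{\im z}{\im z_0}
\ =\ d(z,z_0).
\]
The ray from $z_0$ to the direction of $u$ thus lies in the closed Dirichlet
domain.
\end{proof}

\end{document}
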